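\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\title{Small line covers of internal points to a conic in $PG(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\ged}{\hfill$\blacksquare$\vspace{.3cm}}
\def\cB{{\mathcal B}}
\def\cC{\mathrm C}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\fq{{\mathbb F}_q}
\def\fr{{\mathbb F}_r}

\begin{document}

\begin{abstract}
Let $\cC$ be an irreducible conic in $PG(2,q)$, with $q$ odd and large.
It is shown that any set of at most $q+q/150$ lines covering the internal
points to $\cC$ becomes a small dual blocking set when suitable tangents
to $\cC$ are added. Thus the minimal covers in this range are described by
the small minimal blocking sets of the plane; for $q$ prime they consist
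of the nontangent lines through a point. Earlier classifications concern
covers with $q-1$ lines, and covers with $q$ lines that either partition
the internal points or also cover $\cC$. The length of our range has the
right order of magnitude, since $1/150$ cannot be replaced by $1/2$. For
square $q$, exceptions occur already with $3(q-1)/2-\sqrt q$ lines. The
main tools are a polynomial identity on the double cover of the plane
branched along $\cC$, an interpolation argument, and a bound on the number
of pairs of lines meeting at a given angle.
\end{abstract}

\maketitle

\section{Introduction}
In 2006 Aguglia and Korchm\'aros \cite{AK1} proved that a pointset meeting
every external line to an irreducible conic $\cC$ in $PG(2,q)$, $q$ odd,
has at least $q-1$ points, and they found all such sets of that size. The
polarity of $\cC$ turns a pointset meeting every external line into a
{\em line cover} of the internal points, that is, a set of lines whose
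union contains all of them. Giulietti \cite{G} classified the covers in
which each internal point lies on just one line. His result is the
counterpart of a theorem of Segre and Korchm\'aros \cite{KS} on
noninternal points.

\begin{theorem}[\cite{G}]\label{giul}
For $q$ odd, a set of lines partitioning the internal points to $\cC$ is
one of the following:
\begin{itemize}
\item the $q-1$ nontangent lines through an external point;
\item the $q$ nontangent lines through a point of $\cC$;
\item for square $q$, the $q$ nontangent lines of a Baer subplane
containing $\sqrt q+1$ points of $\cC$.
\end{itemize}
\end{theorem}

Covers with $q$ lines were classified in \cite{AK2} under a different
assumption, namely that they also cover the points of $\cC$. Later work on
external lines has dealt with quadrics in higher dimension, see \cite{BLS}
for the minimum size and \cite{DPS} for the next size in $PG(3,2)$ and
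$PG(3,3)$. We know of no classification in the plane that goes beyond $q$
lines, or that treats $q$ lines without an extra assumption.

The three examples in Theorem \ref{giul} have a common origin. Let $\cB$
be a line cover of the whole plane, that is, a dual blocking set. It is
called {\em small} if $\#\cB<3(q+1)/2$. As no internal point lies on a
tangent, the set $\cB^\circ$ of nontangent lines of $\cB$ covers the
internal points. In Theorem \ref{giul}, $\cB$ is a pencil or the lineset
of a Baer subplane. The purpose of this paper is to show that all minimal
covers arise in this way, in a range of sizes whose length is proportional
to $q$.

From now on $q=p^h$, with $p$ an odd prime. We prove the following theorem.

\begin{theorem}\label{main}
There is an absolute constant $q_0$ such that the following holds for
every odd $q>q_0$. Let $\cL$ be a line cover of the internal points to
$\cC$ with
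$$
\#\cL=q-1+k\le q+\frac{q}{150}\,.
$$
Then there is a set $\cT$ of at most $2+4\sqrt{kq}$ tangents to $\cC$ such
that $\cL\cup\cT$ covers every point of $PG(2,q)$ and has fewer than
$4q/3$ lines.
\end{theorem}

The theory of small blocking sets then applies.

\begin{corollary}\label{cor}
For odd $q>q_0$, the minimal line covers $\cL$ of the internal points to
$\cC$ with $\#\cL\le q+q/150$ are exactly the sets $\cB^\circ$ of such a
size, where $\cB$ is a minimal line cover of the plane with $\#\cB<4q/3$.
Every such $\cL$ has the following properties.
\begin{itemize}
\item[{\rm (a)}] Each internal point lies on $1\pmod p$ lines of $\cL$.
\item[{\rm (b)}] If $q=p$, then $\cL$ consists of the nontangent lines
through a point.
\item[{\rm (c)}] If $q=p^2$, then $\cL$ consists of the nontangent lines
through a point, or of the nontangent lines of a Baer subplane.
\item[{\rm (d)}] If $\#\cL\le q+q^{1/3}/30$, then $\cL$ is one of the
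three sets in Theorem \ref{giul}, or it consists of the $q+1$ lines
through an internal point.
\end{itemize}
\end{corollary}

In particular, for large $q$ the list in Theorem \ref{giul} remains
complete when ``partition'' is weakened to ``minimal cover with at most
$q$ lines''.

A recent preprint of Sziklai \cite{Szi} gives an explicit description of
$\cB$ for all $q$. Let $B$ be a small minimal blocking set other than a
line, and let $e$ be maximal such that every line meets $B$ in
$1\pmod{p^e}$ points. According to \cite{Szi}, $\#B\ge q+q/p^e+1$, and $B$
is an ${\mathbb F}_{p^e}$-linear set provided that $p^e\ne 3,4$. The bound
$\#\cB<4q/3$ excludes $p^e=3$. Granting \cite{Szi}, every $\cB$ in
Corollary \ref{cor} is therefore the dual of a linear set. Nothing below
depends on \cite{Szi}.

Some bound of the form $q+cq$ is needed in Theorem \ref{main}.

\begin{proposition}\label{examples}
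The internal points to $\cC$ have a line cover of size $(3q-5)/2$ for
every odd $q$, and one of size $3(q-1)/2-\sqrt q$ for every odd square
$q$, such that at least $(q-1)/2$ tangents are needed to complete it to a
cover of the plane.
\end{proposition}

For $q\ge25$ neither cover extends by tangents to a small cover of the
plane. So $1/150$ cannot be replaced by $1/2$, and the natural guess that
such an extension exists up to the size $3q/2-O(1)$ is false. We have not
been able to decide whether it exists up to the size $(3/2-o(1))q$. The
constant $q_0$ is effective, but our proof makes it very large and we do
not compute it.

The use of polynomials vanishing at the internal points goes back to
\cite{AK1}. Here it leads to a square array with one polynomial of degree
$k$ on each row and on each column, two of which agree exactly at the
covered points. Such arrays are studied in low-degree testing, and we
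borrow some ideas from that subject. Interpolation with an extra variable
is used as in \cite{AS,HKSS}, and the conditions are counted by the random
ordering familiar from the Caro--Wei bound \cite{AlSp}. Proposition
\ref{pB} follows the decoding method of Polishchuk and Spielman \cite{PS},
see also \cite{BCIKS,BCHKS}. That method needs agreement on more than half
of the array, while a second moment count guarantees only about one third.
The gap is closed by Lemma \ref{multiple}, which uses the geometry of the
conic.

\section{Internal points to a conic}
The results of this section hold for every odd $q$.

For $x=(x_0,x_1)$ and $y=(y_0,y_1)$, put $x^q=(x_0^q,x_1^q)$ and
$[x,y]=x_0y_1-x_1y_0$. A {\em form of bidegree} $(a,b)$ is a polynomial
over $\fq$ which is homogeneous of degree $a$ in $x$ and of degree $b$ in
$y$. The forms
$$
\Phi=[x^q,y]\,,\qquad \Psi=[y^q,x]
$$
have bidegrees $(q,1)$ and $(1,q)$. Each is linear in one pair of
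variables, with coprime coefficients, and so is irreducible. The letters
$s,t$ denote points of $PG(1,q)$, each identified with a fixed vector in
$\fq^2$.

We may assume that $\cC$ has equation $X_1^2=4X_0X_2$. Let
$$
\pi(x,y)=(x_0y_0,\;x_0y_1+x_1y_0,\;x_1y_1)\,.
$$
The points of $\cC$ are the $\pi(s,s)$, the external points are the
$\pi(t,s)=\pi(s,t)$ with $t\ne s$, and the internal points are the
$\pi(z^q,z)$ with $z\in PG(1,q^2)\setminus PG(1,q)$. Composing the
equation of a line with $\pi$, we identify lines with symmetric bilinear
forms $\ell(x,y)$, up to scalars. The tangent at $\pi(s,s)$ is
$[x,s][y,s]$, and its points are the $\pi(t,s)$ with $t\in PG(1,q)$. The
nontangent lines are the nondegenerate forms.

Let $\cL$ be a cover of the internal points by $n$ nontangent lines. Put
$$
k=n-q+1\,,\qquad H(x,y)=\prod_{\ell\in\cL}\ell(x,y)\,.
$$

\begin{lemma}\label{identity}
We have $k\ge 0$, and there is a form $A$ of bidegree $(k,n)$ such that
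\begin{equation}\label{eqA}
[x,y]\,H(x,y)=A(x,y)\,\Phi-A(y,x)\,\Psi\,.
\end{equation}
\end{lemma}
{\em Proof.} The binary form $[y^q,y]H(y^q,y)$ is nonzero, has degree
$(n+1)(q+1)$, and vanishes on $PG(1,q^2)$. Hence it equals
$[y^{q^2},y]\,e(y)$, where $e$ has degree $kq+n=k(q+1)+q-1$. This forces
$k\ge0$. Since $n\ge q-1$, every integer from $0$ to $kq+n$ can be written
as $iq+j$ with $0\le i\le k$ and $0\le j\le n$. So $e(y)=A_1(y^q,y)$ for
some form $A_1$ of bidegree $(k,n)$. Now $[x,y]H-A_1\Phi$ vanishes for
$x=y^q$, and is therefore divisible by $\Psi$. That is,
$$
[x,y]H=A_1(x,y)\Phi-A_2(y,x)\Psi\,,
$$
with $A_2$ of bidegree $(k,n)$. Interchanging $x$ and $y$ gives the same
identity with $A_1$ and $A_2$ interchanged. Take $A=(A_1+A_2)/2$. \ged

We call $PG(1,q)\times PG(1,q)$ the {\em grid}. Its point $(t,s)$ lies in
{\em column} $t$ and in {\em row} $s$. Let $m(t,s)=m(s,t)$ be the number
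of lines of $\cL$ through $\pi(t,s)$. We say that $(t,s)$ is
{\em covered} if $m(t,s)\ge1$, and {\em multiple} if $m(t,s)\ge2$. Putting
$x=t$ in (\ref{eqA}) gives
\begin{equation}\label{eqcol}
H(t,y)=A(t,y)+[y,t]^{q-1}A(y,t)\,,
\end{equation}
and $m(t,s)$ is the multiplicity of $s$ as a zero of this form. Attach to
row $s$ and to column $t$ the binary forms of degree $k$
$$
r_s(x)=A(x,s)\,,\qquad c_t(y)=-A(y,t)\,.
$$
By (\ref{eqcol}),
\begin{equation}\label{agree}
(t,s)\text{ is covered if and only if } r_s(t)=c_t(s)\,.
\end{equation}
This includes the case $t=s$, where both conditions mean $A(t,t)=0$.

Let $\Delta_s$ be the number of covered points in row $s$. It is also the
number of covered points in column $s$.

\begin{lemma}\label{moments}
We have $\sum_t m(t,s)=n$ for every $s$. Moreover,
$$
\sum_{t,s}m(t,s)\bigl(m(t,s)-1\bigr)\le 2n(n-1)\,,\qquad
\sum_s\frac1{\Delta_s}\le3\,.
$$
\end{lemma}
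{\em Proof.} Each line of $\cL$ meets each tangent once, which gives the
equality. Two lines meet in one point, and this point comes from at most
two points of the grid; this gives the first inequality. By the
Cauchy--Schwarz inequality, $n^2\le\Delta_s\sum_t m(t,s)^2$. Hence
$$
\sum_s\frac1{\Delta_s}\le\frac{2n(n-1)+n(q+1)}{n^2}=2+\frac{q-1}{n}\le3\,,
$$
as $n\ge q-1$. \ged

For $t\ne s$, the nontangent lines through $\pi(t,s)$ are
$$
\ell_\lambda=[x,t][y,t]-\lambda[x,s][y,s]\,,\qquad
\lambda\in\fq\setminus\{0\}\,.
$$
We call $\lambda/\lambda'$ the {\em ratio} of $\ell_\lambda$ and
$\ell_{\lambda'}$ at $(t,s)$. It plays the role of the angle between the
two lines.

\begin{lemma}\label{angles}
Let $\zeta\in\fq\setminus\{0,1\}$. There are at most $6n^{3/2}$ points
$(t,s)$, $t\ne s$, at which two lines of $\cL$ have ratio $\zeta$.
\end{lemma}
{\em Proof.} Represent lines by symmetric $2\times2$ matrices, and put
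$\langle \ell,\ell'\rangle=\mathrm{tr}(\mathrm{adj}(\ell)\,\ell')$. This
is a nondegenerate symmetric bilinear form, with
$\langle\ell,\ell\rangle=2\det\ell$. A change of basis in $\fq^2$
multiplies it by a scalar. Computing in the basis $t,s$, we see that two
lines with ratio $\zeta$ satisfy
\begin{equation}\label{kappa}
4\langle\ell,\ell'\rangle^2=
\kappa\,\langle\ell,\ell\rangle\langle\ell',\ell'\rangle\,,
\qquad \kappa=\zeta+2+\zeta^{-1}\ne4\,.
\end{equation}
For fixed $\ell\in\cL$, let $K_\ell$ be the set of solutions $\ell'$ in
the dual plane. If $\kappa=0$, then $K_\ell$ is the line $\ell^\perp$. If
$\kappa\ne0$, write $\ell'=a\ell+v$ with $v\perp\ell$. The equation
becomes $(4-\kappa)a^2\langle\ell,\ell\rangle=\kappa\langle v,v\rangle$,
so $K_\ell$ is an irreducible conic. Over the algebraic closure it meets
the conic $\langle\ell',\ell'\rangle=0$ in two points, which span
$\ell^\perp$. In both cases the curves $K_\ell$ are distinct, and any two
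of them share at most four points.

Let $d(\ell')$ be the number of $\ell\in\cL$ with $\ell'\in K_\ell$. Then
$$
\sum_{\ell'\in\cL}d(\ell')\bigl(d(\ell')-1\bigr)\le4n^2\,,
$$
whence $\sum_{\ell'\in\cL}d(\ell')\le n+2n^{3/2}\le3n^{3/2}$. Each pair of
distinct lines accounts for at most two points of the grid. \ged

The last lemma of this section is a homogeneous version of the
divisibility lemma of \cite{PS}. We include a proof.

\begin{lemma}\label{division}
Let $E\ne0$ and $W$ be forms of bidegrees $(a-k,b-k)$ and $(a,b)$. Suppose
that $W(t,y)$ is a multiple of $E(t,y)$ for $N_1$ points $t$, and that
$W(x,s)$ is a multiple of $E(x,s)$ for $N_2$ points $s$. If
$a/N_1+b/N_2<1$, then $E$ divides $W$.
\end{lemma}
{\em Proof.} Assume that $W\ne0$. A common factor of bidegree $(i,j)$
vanishes identically on at most $i$ columns and $j$ rows. As
$(a-i)/(N_1-i)\le a/N_1$ and $(b-j)/(N_2-j)\le b/N_2$, the hypotheses
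survive its removal. So we may assume that $E$ and $W$ are coprime. The
curves $E=0$ and $W=0$ then have $I=(a-k)b+(b-k)a$ common points in
${\mathbb P}^1\times{\mathbb P}^1$, counted with multiplicity over the
algebraic closure.

For each of the $N_1$ points $t$, coprimality gives $E(t,y)\ne0$. A zero
of $E(t,y)$ of multiplicity $\mu$ is a common point of the two curves with
intersection multiplicity at least $\mu$. Thus $N_1(b-k)\le I$, and
similarly $N_2(a-k)\le I$. It follows that $I\le I(b/N_2+a/N_1)$, so that
$I=0$. Then $a=b=k$, and $E$ is constant. \ged

\section{Proof of Theorem \ref{main}}
Tangents cover no internal points, so we first delete them from $\cL$. We
keep the notation of Section 2, and assume that
$$
n\le\frac{151}{150}\,q\,,\qquad\text{so that}\qquad
k\le\frac q{150}+1\,.
$$
In this section $q$ is large, and all error terms are uniform in $\cL$.

The first step is to find one algebraic equation satisfied by all the
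forms $r_s$ and $c_t$. Put $D=\lfloor q/20\rfloor$.

\begin{lemma}\label{interp}
There is a nonzero polynomial $Q=\sum_{j=0}^7Q_j(x,y)Z^j$, with $Q_j$ a
form of bidegree $(D-jk,D-jk)$, such that
$$
Q(x,s,r_s(x))=0\quad\text{and}\quad Q(t,y,c_t(y))=0
\qquad\text{for all } s,t\,.
$$
\end{lemma}
{\em Proof.} We have $D+1-jk\ge(15-2j)q/300-j$, and
$\sum_{j=0}^7(15-2j)^2=680$. So the polynomials of the given shape form a
space of dimension at least $(680-o(1))(q/300)^2$.

For each row and each column we require a binary form of degree $D$ to
vanish. We impose these $2(q+1)$ requirements one at a time. Call row $s$
and column $t$ {\em adjacent} if $(t,s)$ is covered. In this case the
forms $Q(x,s,r_s(x))$ and $Q(t,y,c_t(y))$ take the same value at $(t,s)$,
by (\ref{agree}). Suppose that row $s$ comes after exactly $i$ adjacent
columns. Its form then already has $i$ prescribed zeros, so the row adds
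at most $\max(D+1-i,0)$ independent linear conditions. The same holds for
columns.

Choose the order uniformly at random. For row $s$, and likewise for column
$s$, the number $i$ is uniformly distributed on $\{0,1,\ldots,\Delta_s\}$.
By Lemma \ref{moments}, the expected total number of conditions is at most
$$
2\sum_s\frac{(D+1)(D+2)}{2(\Delta_s+1)}\le3(D+1)(D+2)
=(675+o(1))\Bigl(\frac q{300}\Bigr)^2\,.
$$
For some order, therefore, there are fewer conditions than unknowns. \ged

\begin{lemma}\label{multiple}
The grid has at most $q^2/10+O(q^{11/6})$ multiple points.
\end{lemma}
{\em Proof.} Let $d\le7$ be the degree of $Q$ in $Z$, and put
$$
F=\sum_{j=0}^dQ_j\cdot\bigl([y,x]A(x,y)\bigr)^j\Psi^{d-j}\,,\qquad
G=\sum_{j=0}^dQ_j\cdot\bigl([y,x]A(y,x)\bigr)^j\Phi^{d-j}\,.
$$
These are forms of bidegrees $(D+d,D+dq)$ and $(D+dq,D+d)$. By
(\ref{eqA}), $A(x,y)\Phi$ and $A(y,x)\Psi$ are congruent modulo $H$.
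Hence
\begin{equation}\label{cong}
\Phi^dF\equiv\Psi^dG\pmod H\,.
\end{equation}

We claim that $F\ne0$. Modulo $\Psi$ we have
$F\equiv Q_d\cdot([y,x]A)^d$. The irreducible form $\Psi$ divides neither
$Q_d$ nor $[y,x]$, whose degrees in $y$ are less than $q$. Nor does it
divide $A$, since by (\ref{eqA}) it would then divide $[x,y]H$, a product
of forms of bidegree $(1,1)$. This proves the claim. In the same way
$G\ne0$.

By Lemma \ref{interp},
$$
F(x,s)=[s,x]^dQ(x,s,r_s(x))=0\,,\qquad
G(t,y)=[t,y]^dQ(t,y,c_t(y))=0\,.
$$
So for all $s,t$ we can write
$$
F=[y,s]^{\mu_s}F_s\,,\qquad G=[x,t]^{\nu_t}G_t\,,\qquad \mu_s,\nu_t\ge1\,,
$$
where $F_s(x,s)$ and $G_t(t,y)$ are nonzero binary forms of degree $D+d$.
Call $(t,s)$ {\em exceptional} if $t=s$, or $F_s(t,s)=0$, or $G_t(t,s)=0$.
The number of exceptional points is at most
$$
(q+1)(2D+2d+1)\le\frac{q^2}{10}+O(q)\,.
$$

Let $(t,s)$ be a point which is not exceptional, and let $\ell_\lambda$ be
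a line of $\cL$ through $\pi(t,s)$. The substitution
$$
x=t+\lambda\eta s\,,\qquad y=s+\eta t\,,
$$
with $\eta$ an indeterminate, makes $\ell_\lambda$ vanish identically. So
it turns (\ref{cong}) into an equality of polynomials in $\eta$. Comparing
the terms of lowest degree gives
$$
[t,s]^{d+\mu_s}F_s(t,s)\,\eta^{\mu_s}=
[s,t]^{d+\nu_t}G_t(t,s)\,\lambda^{\nu_t}\eta^{\nu_t}\,.
$$
Hence $\mu_s=\nu_t$, and $\lambda^{\mu_s}$ is the same for all lines of
$\cL$ through $\pi(t,s)$. If $(t,s)$ is multiple, two of these lines
therefore have a ratio $\zeta\ne1$ with $\zeta^{\mu_s}=1$.

Since $\sum_s\mu_s\le D+7q$, only $O(q^{5/6})$ rows have $\mu_s>q^{1/6}$,
and they contain $O(q^{11/6})$ points. In the other rows $\zeta$ has order
at most $q^{1/6}$, which leaves at most $q^{1/3}$ values of $\zeta$. By
Lemma \ref{angles}, these values account for $O(q^{11/6})$ points. \ged

\begin{lemma}\label{uncovered}
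The number $U$ of uncovered points of the grid is at most
$(2/5+o(1))q^2$.
\end{lemma}
{\em Proof.} Every integer $m$ satisfies $(m-5)(m-6)\ge0$, that is,
$10(m-1)\le m(m-1)+20$. Sum this over the multiple points. By Lemmas
\ref{moments} and \ref{multiple}, the sum $\Sigma$ of $m(t,s)-1$ over
these points is at most $n^2/5+q^2/5+o(q^2)$. The number of covered points
is $(q+1)n-\Sigma$. Writing $n=(1+\gamma)q$, with
$-1/q\le\gamma\le1/150$, we get
$$
\frac U{q^2}\le-\gamma+\frac{(1+\gamma)^2}5+\frac15+o(1)
=\frac25-\frac{\gamma(3-\gamma)}5+o(1)\le\frac25+o(1)\,,
$$
as required. \ged

More than half of the grid is now known to be covered. This is enough to
show that most of the forms $r_s$ come from a single form in $x$ and $y$.

\begin{proposition}\label{pB}
There is a form $B$ of bidegree $(k,k)$, with $B(y,x)=-B(x,y)$, such that
$r_s(x)=B(x,s)$ for more than $\frac7{10}(q+1)$ points $s$.
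\end{proposition}
{\em Proof.} Put $a=\lfloor9q/150\rfloor$ and $b=\lfloor80q/150\rfloor$.
We look for forms $E$ and $W$, of bidegrees $(a-k,b-k)$ and $(a,b)$, such
that
\begin{equation}\label{BW}
W(x,s)=E(x,s)\,r_s(x)\qquad\text{for all }s\,.
\end{equation}
This is a system of $(q+1)(a+1)=(1350+o(1))(q/150)^2$ homogeneous linear
equations. The number of unknowns is at least
$$
(9\cdot80+8\cdot79-o(1))(q/150)^2=(1352-o(1))(q/150)^2\,.
$$
So there is a nonzero solution. Here $E\ne0$, since otherwise $W$ would
vanish on $q+1>b$ rows and would be zero as well.

Let $S=\{t\mid\Delta_t>b\}$. A column not in $S$ has more than $7q/15$
uncovered points, so Lemma \ref{uncovered} gives $\#S\ge(1/7-o(1))q$. For
$t\in S$, the form $W(t,y)-E(t,y)c_t(y)$ of degree $b$ has more than $b$
zeros, by (\ref{agree}) and (\ref{BW}). Hence it is zero. As
$$
\frac a{\#S}+\frac b{q+1}\le\frac{63}{150}+\frac{80}{150}+o(1)<1\,,
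$$
Lemma \ref{division} shows that $W=EB$ for a form $B$ of bidegree $(k,k)$.

Let
$$
X=\{s\mid r_s(x)=B(x,s)\}\,,\qquad X'=\{t\mid c_t(y)=B(t,y)\}\,,
$$
and write $\#X=(\frac12+\alpha)(q+1)$ and $\#X'=(\frac12+\alpha')(q+1)$.
By (\ref{BW}), $X$ contains every $s$ with $E(x,s)\ne0$. So
$\#X\ge q+1-b$, and $\alpha>-1/30$.

If $t\notin X'$, then by (\ref{agree}) there are at most $k$ points
$s\in X$ for which $(t,s)$ is covered. Similarly, if $s\notin X$, there
are at most $k$ such points $t\in X'$. Hence
\begin{align*}
U&\ge\#X\,(q+1-\#X')+\#X'\,(q+1-\#X)-2k(q+1)\\
&=\bigl(\tfrac12-2\alpha\alpha'\bigr)(q+1)^2-2k(q+1)\,.
\end{align*}
By Lemma \ref{uncovered}, $\alpha\alpha'\ge13/300-o(1)>1/25$. As
$|\alpha|,|\alpha'|\le1/2$, both $|\alpha|$ and $|\alpha'|$ exceed $2/25$.
Since $\alpha>-1/30$, both $\alpha$ and $\alpha'$ are positive. Therefore
$\#(X\cap X')>4q/25>k$.

For $s\in X\cap X'$ we have $B(x,s)=A(x,s)=-B(s,x)$. So $B(x,y)+B(y,x)$
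vanishes on more than $k$ rows, and is zero. This implies that $X=X'$.
Thus $\alpha^2>1/25$, and $\alpha>1/5$. \ged

Let $X$ be as in the above proof, and let $T=PG(1,q)\setminus X$, so that
$\#T<\frac3{10}(q+1)$.

\begin{proposition}\label{pT}
Every point of $X\times X$ is covered, and $\#T\le2+4\sqrt{kq}$.
\end{proposition}
{\em Proof.} As $B$ is antisymmetric, $B=[y,x]B_0$ with $B_0$ symmetric
($B_0=0$ if $k=0$). Replacing $A$ by $A-B_0\Psi$ preserves (\ref{eqA}),
and replaces $r_s(x)$ by $r_s(x)-B(x,s)$. So we may assume that $A(x,s)$
is the zero form exactly when $s\in X$. Then $A=P(y)A^*(x,y)$, where
$P(y)=\prod_{s\in X}[y,s]$ and $A^*$ has bidegree $(k,n-\#X)$. By
(\ref{eqcol}),
$$
H(t,y)=P(y)A^*(t,y)\qquad\text{for }t\in X\,.
$$
Hence every $(t,s)\in X\times X$ is covered, and it is multiple only if
$A^*(t,s)=0$.

Let $X_1$ be the set of $s\in X$ for which $A^*(x,s)$ is not the zero
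form. Then
$$
\#X_1\ge\#X-(n-\#X)>\frac{59}{150}\,q>\#T\,.
$$
A row $s\in X_1$ has at most $k$ multiple points with $t\in X$. A column
$t\in T$ has at most $k$ covered points with $s\in X$, since these satisfy
$A(s,t)=0$. Thus the rows in $X_1$ contain at most
$k(\#X_1+\#T)\le k(q+1)$ multiple points, and at most
$\#X_1\cdot\#X+k\,\#T$ covered points.

Let $\Sigma_1$ be the sum of $m(t,s)-1$ over the multiple points in these
rows. As $n-\#X=k+\#T-2$, we have
$$
\Sigma_1\ge\#X_1\,(n-\#X)-k\,\#T\ge\#X_1\,(\#T-2)\,.
$$
On the other hand, $\Sigma_1^2\le k(q+1)\cdot2n^2$ by the Cauchy--Schwarz
inequality and Lemma \ref{moments}. Therefore
$$
\#T-2\le\frac{151}{59}\sqrt{2k(q+1)}\le4\sqrt{kq}\,,
$$
which completes the proof. \ged

Let $\cT$ be the set of tangents at the points $\pi(s,s)$ with $s\in T$.
Any point of the plane not covered by $\cL$ is of the form $\pi(t,s)$, and
by Proposition \ref{pT} it has $t\in T$ or $s\in T$. So it lies on a line
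of $\cT$. Restoring the tangents deleted at the start can only increase
$k$, and
$$
\#(\cL\cup\cT)<\frac{151}{150}\,q+\frac3{10}(q+1)<\frac43\,q\,.
$$
This proves Theorem \ref{main}.

\section{Proofs of Corollary \ref{cor} and Proposition \ref{examples}}
We need the following known results, stated for line covers of the plane.
Let $\cB$ be a small minimal line cover of $PG(2,q)$, $q$ odd.
\begin{itemize}
\item[(i)] Each line of $\cB$ has at least $2q+1-\#\cB$ points lying on no
other line of $\cB$, see \cite{BB}.
\item[(ii)] If $q=p$, then $\cB$ is a pencil, see \cite{Bl}.
\item[(iii)] Each point lies on $1\pmod p$ lines of $\cB$. If $q=p^2$,
then $\cB$ is a pencil or the lineset of a Baer subplane, see \cite{Szo}.
\item[(iv)] If $q$ is large and $\#\cB<q+1+2^{-1/3}q^{2/3}$, then $\cB$ is
a pencil or the lineset of a Baer subplane, see \cite{BSS}.
\end{itemize}

{\em Proof of Corollary \ref{cor}.} Let $\cL$ be a minimal cover of the
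internal points with $\#\cL\le q+q/150$. Take $\cT$ as in Theorem
\ref{main}, and choose a minimal cover $\cB\subseteq\cL\cup\cT$ of the
plane. Then $\cB^\circ$ is contained in $\cL$ and covers the internal
points, so $\cB^\circ=\cL$. Conversely, let $\cB$ be a minimal cover of
the plane with $\#\cB<4q/3$. A nontangent line has at most $(q+3)/2$
noninternal points. By (i), each line of $\cB^\circ$ therefore has an
internal point lying on no other line of $\cB$. So $\cB^\circ$ is minimal.

Parts (a), (b) and (c) follow from (ii) and (iii). In (d) we have
$k\le q^{1/3}/30+1$, whence
$$
\#\cB\le q+\Bigl(\frac4{\sqrt{30}}+o(1)\Bigr)q^{2/3}\,.
$$
As $4/\sqrt{30}<2^{-1/3}$, (iv) applies after enlarging $q_0$ if
necessary. A pencil gives one of the sets listed in (d). Suppose that
$\cB$ is the lineset of a Baer subplane. If it contained at most four
tangents, then $\#\cL\ge q+\sqrt q-3$, which is too large. So it contains
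five tangents. These determine $\cC$, which is therefore the extension of
a conic of the subplane and has $\sqrt q+1$ points in it. \ged

{\em Proof of Proposition \ref{examples}.} In the affine coordinates
$u=X_1/X_0$ and $v=X_2/X_0$, the internal points are the $(u,v)$ for which
$u^2-4v$ is a non-square. They are covered by the $q-1$ lines $v=w$ with
$w\ne0$.

For the first cover, replace the line $v=1$ by the $(q-1)/2$ lines $u=u_0$
through its internal points. This gives $(3q-5)/2$ lines. The other
$(q+1)/2$ affine points of $v=1$ are left uncovered, and no tangent
contains two of them.

Now let $q=r^2$. Fix a non-square $\omega$ of $\fr$, and $c\in\fq$ with
$c^2=\omega$, so that $c^r=-c$. A nonzero element of $\fq$ is a square if
and only if its $(r+1)$-th power is a square in $\fr$. In particular all
elements of $\fr$ are squares in $\fq$, and
$J=\{w\in\fq\mid w^{r+1}=\omega\}$ consists of $r+1$ non-squares. Replace
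the lines $v=w$, $w\in J$, by the line $u=0$ and the lines
$$
L_z:\ (z+z')u=2(v+zz')\,,\qquad z'=c/z^r\,,
$$
where $z$ ranges over the nonzero squares of $\fq$. Note that
$z+z'=(z^{r+1}+c)/z^r\ne0$, as $c\notin\fr$.

Fix $w\in J$. The line $v=w$ has $(q+1)/2$ internal points, one of which
is $(0,w)$. The line $L_z$ meets it at $(2b,w)$, where
$$
b=\frac{cz+wz^r}{z^{r+1}+c}\,,\qquad
b^2-w=\frac{(w-z^2)(w-z'^2)}{(z+z')^2}
=\frac{-w\,(w-z^2)^{r+1}}{z^{2r}(z+z')^2}\,.
$$
The last expression is a non-square, so $(2b,w)$ is internal. Also
$b\ne0$, because $(cz)^{r+1}=-\omega z^{r+1}$ while
$(-wz^r)^{r+1}=\omega z^{r+1}$.

We claim that $b$ determines $z$. Put $N=z^{r+1}$. Eliminating $z^r$ from
the equation $cz+wz^r=b(N+c)$ and its $r$-th power gives
$$
2\omega z=\alpha N+\beta\,,\qquad
\alpha=cb+wb^r\,,\quad \beta=c\,(cb-wb^r)\,.
$$
Direct computation shows that
$$
\alpha^{r+1}=c\,(w^rb^2-wb^{2r})\,,\qquad
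\beta^{r+1}=\omega\,\alpha^{r+1}\,.
$$
Here $\alpha\ne0$, since the non-square $w^rb^2$ does not lie in $\fr$.
Raising $2\omega z=\alpha N+\beta$ to the power $r+1$, we obtain
$$
\alpha^{r+1}N^2+(\alpha\beta^r+\alpha^r\beta-4\omega^2)N+\beta^{r+1}=0\,.
$$
The two roots of this quadratic equation have product $\omega$, so at most
one of them is a square in $\fr$. As $z$ is a square in $\fq$, that root
is $N$. Thus $b$ determines $N$, and hence $z$.

It follows that the $(q+1)/2$ new lines are distinct, and that for each
$w\in J$ they meet $v=w$ exactly in its internal points. We have obtained
a cover of size
$$
(q-1)-(r+1)+\frac{q+1}2=\frac{3(q-1)}2-\sqrt q\,.
$$
For $w\in J$, the other $(q-1)/2$ affine points of $v=w$ are left
uncovered, and no tangent contains two of them. \ged

\end{document}
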